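# Free gain-graphic arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the free deformations of the braid arrangement in characteristic zero. More generally, we determine the free arrangements, additive or multiplicative, attached to gain graphs over torsion-free abelian groups. If any two vertices are adjacent, freeness is always witnessed by a flag of restrictions, and the free graphs arise from explicit vertex-weighted digraphs by adding simplicial vertices. The general case reduces to this one by a divisibility condition. As consequences, we answer a question of Suyama, Torielli and Tsujie for integer gains, and we prove Terao's conjecture for these arrangements in every rank and over every field.

## 1. Introduction and Statements of Results

A subarrangement of the braid arrangement is free precisely when its graph is chordal [Sta72, ER94]. Since the work of Edelman–Reiner [ER96] and Athanasiadis [Ath98, Ath00], the corresponding problem for *deformations*, that is, finite sets of hyperplanes $x_i-x_j=a$, has been approached one family at a time. In this paper we solve it in general. We first fix the language.

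**Definition 1.1.** Let $G$ be a torsion-free abelian group and $V$ a set of $\ell$ vertices.

(i) A *gain graph* $\Gamma$ consists of finite sets $A_{ij}=-A_{ji}\subseteq G$ for distinct $i,j\in V$. Their elements are the *edges*, and $m_{ij}=|A_{ij}|$. The *support* of $\Gamma$ is the simple graph of pairs with $m_{ij}>0$. We call $\Gamma$ *complete* if its support is complete.

(ii) A cycle is *balanced* if its gains sum to $0$. A chord is *balanced* if it splits the cycle into two balanced cycles. *Switching* replaces $A_{ij}$ by $A_{ij}+p_i-p_j$ for some $p\in G^V$.

(iii) Label the edges by elements $\gamma_e$ of the additive or the multiplicative group of a field $\mathbb K$, so that parallel edges have distinct labels and the balanced cycles are unchanged. The resulting *additive* and *multiplicative realizations* of $\Gamma$ are the arrangements
$$\{z=0\}\cup\{x_i-x_j=\gamma_ez\}\qquad\text{and}\qquad\{x_i=0\mid i\in V\}\cup\{x_i=\gamma_ex_j\}.$$

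In characteristic zero, the cone over any deformation is an additive realization, with $G=\mathbb K$.

**Definition 1.2.** (i) A *defect* of a vertex $k$ at $\{i,j\}$ is a pair $(s,t)\in A_{ik}\times A_{kj}$ with $s+t\notin A_{ij}$. If one exists, $\{i,j\}$ is a *defect pair* of $k$. A vertex without defects is *simplicial*.

(ii) For a loopless digraph $\delta$ on $V$, put $\delta(i,j)=1$ if $i\to j$ and $\delta(i,j)=0$ otherwise. A vertex $k$ is *terminal* if
$$\delta(i,k)+\delta(k,j)-\delta(i,j)\in\{0,1\}\quad\text{for all distinct }i,j\ne k.$$
The digraph is *eliminable* if it can be dismantled by deleting terminal vertices one at a time.

(iii) For $w\in\mathbb Z_{\ge0}^V$, let $\mathcal I(w,\delta)$ be the gain graph given by the integer intervals
$$A_{ij}=[\,1-w_j-\delta(j,i),\ w_i-1+\delta(i,j)\,].$$

The extended Shi and Catalan arrangements of type $A$ are of the form (iii). Our first result concerns complete graphs.

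**Theorem 1.3.** *For a complete gain graph $\Gamma$, the following are equivalent.*

(i) *Some realization of $\Gamma$ is free.*

(ii) *Every realization of $\Gamma$ is inductively free.*

(iii) *Successive deletion of simplicial vertices reduces $\Gamma$ to a single vertex or to a graph $\mathcal I(w,\delta)$ with $\delta$ eliminable, up to switching and identifying a cyclic subgroup of $G$ with $\mathbb Z$.*

Write $\Gamma[U]$ for an induced subgraph and $\chi(\Gamma,t)$ for the characteristic polynomial (Section 2.1). Here is the full classification.

**Theorem 1.4.** *A realization of a gain graph $\Gamma$ is free if and only if the following hold.*

(C1) *Every balanced cycle of length at least four has a balanced chord.*

(C2) *The support of $\Gamma$ is chordal.*

(C3) *Every complete induced subgraph satisfies Theorem 1.3(iii).*

(C4) *Whenever $v\in U\subseteq V$ and the neighbors of $v$ in $U$ form a non-empty clique $T$, the polynomial $\chi(\Gamma[T],t)$ divides $\chi(\Gamma[T\cup v],t)\,\chi(\Gamma[U\setminus v],t)$.*

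Earlier classifications treat the arrangements between Coxeter and Shi [Ath98], between consecutive Catalan arrangements [ANN09, Abe12] and their weighted versions [NT21], and between Linial and Shi [WJ22], as well as the $N$-Ish [AST17] and $\psi$-graphical [ST19] arrangements. See [LWZ26] for recent work on nice and supersolvable deformations. For multiplicities on the braid arrangement, a structure parallel to Theorem 1.3(iii) was conjectured by DiPasquale. It is proved on a large cone in [DiP18], and for four vertices in [DFMS20].

Generalizing a coincidence between results of Athanasiadis and Bailey, Suyama, Torielli and Tsujie [STT] showed that inductive and divisional freeness along edges agree for the two kinds of realization. They asked whether the same holds for freeness. Theorem 1.4 answers this for integer gains.

**Corollary 1.5.** *Let $G=\mathbb Z$ and let $q\in\mathbb C^\times$ have infinite order. The cone over $\{x_i-x_j=a\mid a\in A_{ij}\}$ is free if and only if $\{x_i=0\}\cup\{x_i=q^ax_j\mid a\in A_{ij}\}$ is free.*

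Terao's conjecture predicts that freeness depends only on the intersection lattice. It is open over $\mathbb C$, and Tsujie recently disproved it over $\mathbb F_{121}$ [Tsu26]. For our lattices it holds even when the field is allowed to change.

**Corollary 1.6.** *Let $\mathcal A$ be a realization of a gain graph, and let $\mathcal B$ be an arrangement over any field with $L(\mathcal B)\cong L(\mathcal A)$. Then $\mathcal A$ is free if and only if $\mathcal B$ is free.*

The constructive half of the proof follows the method of Mücksch, Röhrle and Tran [MRT23, §7]. One works in a family of vertex-weighted digraphs, strips off simplicial vertices, and otherwise restricts to an extreme hyperplane that retains all but one exponent. The resulting flag is visible in the intersection lattice, which makes freeness independent of the realization. They use such flags to prove flag-accuracy of particular arrangements. We show that every free complete gain graph carries a flag of restrictions with nested exponents.

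Two questions remain. We do not treat gain groups with torsion, and so we leave open the $\mathbb F_p$ case considered in [STT]. We also do not know the answer to the following.

**Problem 1.7.** Is every free realization of a non-complete gain graph inductively free?

Unexplained terminology is that of [OT92].

## 2. Preliminaries

### 2.1. Gain graphs and their modules

The contraction $\Gamma/e$ is obtained by switching the edge $e$ to gain $0$, identifying its ends, and discarding loops and repeated edges. Deletion and restriction turn a realization of $\Gamma$ into realizations of $\Gamma\setminus e$ and $\Gamma/e$. By deletion–restriction there is therefore one polynomial $\chi(\Gamma,t)$ such that additive realizations have characteristic polynomial $t(t-1)\chi(\Gamma,t)$ and multiplicative ones have $(t-1)\chi(\Gamma,t-1)$.

Fix a realization, and let $L_e$ be the linear form of the edge $e$. Put $S=\mathbb K[x_i-x_j,z]$ in the additive case and $S=\mathbb K[x_i]$ in the multiplicative case, so that $\dim S=\ell$. Define
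$$M(\Gamma)=\{f\in S^V\mid L_e\text{ divides }f_i-f_j\text{ for all }e\in A_{ij}\}\big/S\cdot(1,\dots,1).$$
Sending $f$ to $\sum f_i\partial_i$, respectively $\sum x_if_i\partial_i$, identifies the module of logarithmic derivations with $M(\Gamma)$, up to free summands and a shift.

We call $\Gamma$ *free* if the fixed realization is free. Subgraphs and contractions carry the induced realizations. The degrees $e_1,\dots,e_{\ell-1}$ of a basis of $M(\Gamma)$ are the *exponents* of $\Gamma$. By Terao's factorization theorem they are the roots of $\chi(\Gamma,t)$. If $\tau$ is the number of balanced triangles, the first two coefficients give
$$\sum e_r=|m|:=\sum_{i<j}m_{ij},\qquad \sum e_r^2=\sum_{i<j}m_{ij}^2+2\tau.\tag{2.1}$$

Localizations of free arrangements are free. Hence a free gain graph has free induced subgraphs and satisfies (C1).

We write $\deg k=\sum_jm_{kj}$ and
$$\varphi_k(i,j)=m_{ki}+m_{kj}-m_{ij},\qquad\text{so that}\quad\varphi_k(i,j)+\varphi_i(k,j)=2m_{ki}.$$
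The multiplicity $m$ is *almost metric* if all values of $\varphi$ are at least $-1$.

Fix a total order on the group $G$. Non-empty finite subsets satisfy $|A+B|\ge|A|+|B|-1$. If equality holds and $|A|,|B|\ge2$, they are progressions with a common difference. In particular, in a complete graph $\varphi_k(i,j)\ge2$ forces a defect.

A complete graph is of *interval type* if, after switching, $A_{ij}=[-u_{ji},u_{ij}]$ inside a cyclic subgroup of $G$. In that case put
$$\psi_k(i,j)=u_{ik}+u_{kj}-u_{ij}.$$
Then $\varphi_k(i,j)=\psi_k(i,j)+\psi_k(j,i)+1$, and $k$ has no defect at $\{i,j\}$ if and only if both values of $\psi_k$ are at most $0$. The triangle $\{i,j,k\}$ is *centered* if these two values differ by at most $1$. This does not depend on which of its vertices is called $k$. For $\mathcal I(w,\delta)$ we have
$$\psi_k(i,j)=w_k-1+\delta(i,k)+\delta(k,j)-\delta(i,j).\tag{2.2}$$

### 2.2. Known criteria for freeness

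Besides Terao's Addition–Deletion Theorem [OT92, Thms. 4.46, 4.51], we use three results, all in characteristic zero.

**Theorem 2.3** ([Yos04], [AY13, Thm. 4.1]). *An arrangement is free if its Ziegler restriction to a hyperplane $H$ is free and all its localizations at codimension three flats contained in $H$ are free.*

For $U\subseteq V$, let $DV(U)$ be the sum of $(m_{ab}-m_{bc}+m_{cd}-m_{da})^2$ over the $4$-cycles of the complete graph on $U$. Let $o(U)$ count the triples in $U$ of odd total multiplicity. Consider the condition
$$DV(U)\le(|U|-1)\,o(U)\quad\text{for all }U\subseteq V\text{ with }|U|\ge4.\tag{$*$}$$

**Theorem 2.4** ([DiP18, Thm. 1.1]). *For a positive, almost metric multiplicity $m$ on the braid arrangement, the following are equivalent.*

(i) *$m$ is free.*

(ii) *$m$ satisfies $(*)$.*

(iii) *$m_{ij}=n_i+n_j+\varepsilon_{ij}$ with integers $n_i\ge0$ and a signed-eliminable graph $\varepsilon_{ij}\in\{0,\pm1\}$.*

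Signed-eliminability [ANN09] amounts to an order on $V$ in which $|\varepsilon_{ki}+\varepsilon_{kj}-\varepsilon_{ij}|\le1$ whenever $k$ comes after $i$ and $j$.

Condition $(*)$ is unchanged when $2$ is added to all multiplicities. For $U=\{k,a,b,c\}$, the number $DV(U)$ is the sum of the squared differences of the three values of $\varphi_k$. Also $o(U)\le4$, and $o(U)=0$ if these values are even. Thus $(*)$ implies:

**(2.5)** *The numbers $\varphi_k(a,b),\varphi_k(a,c),\varphi_k(b,c)$ differ by at most $2$. If all three are even, they are equal.*

**Theorem 2.6** ([NT21, Thm. 3.1], extending [ANN09, Abe12]). *If all $w_i\ge1$, the cone over the deformation defined by $\mathcal I(w,\delta)$ is free if and only if $\delta$ is eliminable.*

The weights in [NT21] are our $w_i-1$, and eliminability is the pair of conditions (A1), (A2) due to Athanasiadis.

## 3. Deleting a vertex

In this section we extract numerical restrictions from freeness.

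**Proposition 3.1.** *Let $\Gamma$ be free, let $k\in V$, and let $C$ be the cokernel of $M(\Gamma)\to M(\Gamma\setminus k)$, both modules being taken over $S$. Suppose that $k$ has $N>0$ defects at $\{a,b\}$, and put $\varphi=\varphi_k(a,b)$.*

(i) *The defects at $\{a,b\}$ define a reduced complete intersection $\mathfrak c_{ab}$ of positive degrees $g_1,g_2$, where $g_1+g_2=\varphi$ and $g_1g_2=N$.*

(ii) *$C$ contains an element of degree $\deg k-\varphi$ with annihilator $\mathfrak c_{ab}$.*

(iii) *If $\{a,b\}$ is the only defect pair of $k$, then $\Gamma\setminus k$ stays free when the missing third side of a defect is added.*

*Proof.* There is an exact sequence
$$0\to S(-\deg k)\to M(\Gamma)\to M(\Gamma\setminus k)\to C\to0.$$
The first map sends $1$ to the element $\sigma$ whose $k$-th entry is the product of the forms of the edges at $k$ and whose other entries vanish.

Let $\mathfrak p$ be a prime of height at most two. If all edges at $k$ with form in $\mathfrak p$ lead to one vertex $j$, then setting $f_k=f_j$ shows that $C_{\mathfrak p}=0$. Otherwise $\mathfrak p=(L_e,L_{e'})$ for edges $e,e'$ from $k$ to distinct vertices $i,j$, and $f$ extends locally if and only if $f_i-f_j\in\mathfrak p$. This always holds unless $(e,e')$ is a defect. For a defect, no form of $\Gamma\setminus k$ lies in $\mathfrak p$, and $C_{\mathfrak p}$ has length one.

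Since $\operatorname{pd}C\le2$, the module $C$ is perfect of codimension two. Hence so is $\operatorname{Ext}^2(C,S)=(S/\mathfrak c)(\deg k)$, where $\mathfrak c$ is generated by the coordinates of $\sigma$ in a basis of $M(\Gamma)$. It follows that $\mathfrak c$ is the intersection of the primes of the defects, and that
$$C\cong\operatorname{Ext}^2(S/\mathfrak c,S)(-\deg k).$$

For the free graph $\Gamma[\{k,a,b\}]$, this ideal has two generators, of degrees $m_{ka}+m_{kb}-e_r$. Now (i) follows from (2.1) and Bézout's theorem.

The kernel of $S/\mathfrak c\to S/\mathfrak c_{ab}$ has codimension at least two. Therefore $\operatorname{Ext}^2(S/\mathfrak c_{ab},S)\cong(S/\mathfrak c_{ab})(\varphi)$ injects into $\operatorname{Ext}^2(S/\mathfrak c,S)$. This gives (ii).

In (iii), $C$ is cyclic. So $M(\Gamma\setminus k)$ has a homogeneous basis $\theta_1,\dots,\theta_{\ell-2}$ in which all elements but $\theta_1$ extend to $\Gamma$. Let $(e,e')$ be a defect and reduce modulo $L_e$. We obtain a basis over the polynomial ring of $\Gamma\setminus k$ in which all elements but $\theta_1$ satisfy the condition imposed by the new edge, whose form is the image of $L_{e'}$. Multiplying $\theta_1$ by that form, if necessary, gives a basis for the enlarged graph. This graph is a subgraph of $\Gamma/e$, so the enlarged arrangement is indeed a realization of it. ∎

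The counting in the next lemma is the torsion-free form of Pollard's inequality and its equality case [Pol74, NOOS07]. For related work on three vertices, see [MV23].

**Lemma 3.2.** *Let $\Gamma$ be complete on three vertices.*

(i) *If $\varphi_k(i,j)\le1$, then $\Gamma$ is free if and only if $k$ is simplicial. Its exponents are then $\deg k$ and $m_{ij}$.*

(ii) *Suppose $\Gamma$ is free, all values of $\varphi$ are at least $1$, and all multiplicities are at least $2$. Then $\Gamma$ is of interval type and centered, and its exponents differ by at most $1$.*

(iii) *A centered triangle of interval type is free.*

*Proof.* (i) If $\Gamma$ is free, Proposition 3.1(i) excludes defects. If $k$ is simplicial, add its edges one at a time and apply the addition theorem.

(ii) Choose $k$ with $\varphi=\varphi_k(i,j)$ minimal, and put $A=A_{ik}$, $B=A_{kj}$. Then $1\le\varphi\le\min(|A|,|B|)$. Under this inequality we claim that the number of defects satisfies $N\ge\lfloor\varphi^2/4\rfloor$, and that equality with $|A|,|B|\ge2$ forces a centered triangle of interval type. Together with Proposition 3.1(i), the claim proves (ii).

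For $\varphi=1$ this is the sumset fact of Section 2.1. Let $\varphi\ge2$. The pairs $(\min A,t)$ and $(s,\max B)$ have $|A|+|B|-1$ distinct sums, so at least $\varphi-1$ of them are defects. By symmetry we may assume that $s_0=\min A$ occurs in at least $\lfloor\varphi/2\rfloor$ defects. Induction applied to $A'=A\setminus s_0$ gives
$$N\ge\lfloor(\varphi-1)^2/4\rfloor+\lfloor\varphi/2\rfloor=\lfloor\varphi^2/4\rfloor.$$

Suppose equality holds. If $A'=\{s_1\}$, then $A_{ij}=s_1+B$, and exactly one element of $s_0+B$ lies outside it. So $B$ is a progression with difference $s_1-s_0$, as required.

Otherwise $A'$ and $B$ are progressions with some difference $d$, and $A_{ij}$ arises from $A'+B$ by removing $r$ terms at the bottom and $\varphi-2-r$ at the top, where $r\ge\lfloor\varphi/2\rfloor-1$. Since $s_0$ lies in exactly $\lfloor\varphi/2\rfloor<|B|$ defects, $s_0=\min A'-hd$ for an integer $h\ge1$ with $h+r\le\lfloor\varphi/2\rfloor$. Hence $h=1$ and $r=\lfloor\varphi/2\rfloor-1$, and the triangle is centered.

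(iii) Choose $k$ as before. If $\varphi\le1$, then $k$ is simplicial. Otherwise one end of $A$ lies in exactly $\lfloor\varphi/2\rfloor$ defects. Deleting it leaves a centered triangle, which is free by induction and has $\lfloor|m|/2\rfloor$ as an exponent. Contracting it leaves $m_{ij}+\lfloor\varphi/2\rfloor=\lfloor|m|/2\rfloor$ edges. The addition theorem applies. ∎

So in a complete graph whose triangles are free, $\{i,j\}$ is a defect pair of $k$ exactly when $\varphi_k(i,j)\ge2$. Moreover, the smaller exponent of a free complete triangle is the minimum of $\lfloor|m|/2\rfloor$ and the three vertex degrees.

**Corollary 3.3.** *Let $\Gamma$ be free and complete, and let $\{a,b\}$ be a defect pair of $k$. For every further vertex $c$,*
$$m_{kc}\ge\min\{m_{ca},\,m_{cb},\,\lfloor\varphi_c(a,b)/2\rfloor\}.$$

*Proof.* Apply Proposition 3.1(ii) to $\Gamma[\{k,a,b,c\}]$. The smaller exponent of the triangle $\{a,b,c\}$ is at most $m_{ab}+m_{kc}$. If it equals $m_{ca}+m_{cb}$, then $\varphi_c(a,b)\le0$ and there is nothing to prove. Its three other possible values give the assertion. ∎

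## 4. Free complete gain graphs

Throughout this section $\Gamma$ is free and complete.

### 4.1. Multiplicities that are not almost metric

**Lemma 4.1.** *If $m$ is almost metric, then it satisfies $(*)$.*

*Proof.* It suffices to treat $U=V$. By Lemma 3.2, the exponents of each triple $T$ differ by at most $1$. Let $m_T$ be its total multiplicity. Applying (2.1) to $\Gamma$ and to all triples gives
$$2\sum e_r^2=\sum_Tm_T^2+o(V)-2(\ell-3)\sum m_{ij}^2.$$
Expanding the squares, we obtain
$$2(\ell-1)\sum e_r^2-2\Big(\sum e_r\Big)^2=(\ell-1)\,o(V)-DV(V).$$
The left side is non-negative. This is DiPasquale's computation [DiP18]. ∎

**Proposition 4.2.** *If $m$ is not almost metric, then $\Gamma$ has a simplicial vertex.*

*Proof.* Choose $i,j$ such that the minimum of $\varphi_k(i,j)$ over $k$ equals $-D\le-2$. Let $\Lambda$ be the set of vertices attaining it. Fix $k\in\Lambda$, and put $a=m_{ki}$ and $b=m_{kj}$. For another vertex $l$, write $\mu=m_{kl}$, $p=\varphi_k(i,l)$ and $r=\varphi_k(j,l)$. Thus
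$$m_{ij}=a+b+D,\qquad m_{il}=a+\mu-p,\qquad m_{jl}=b+\mu-r.$$
We have $p+r\le2\mu$, with equality exactly when $l\in\Lambda$.

*Step 1: $p,r\le1$.* Otherwise we may assume $p\ge2$ and $p\ge r$. By Proposition 3.1(ii) for $\Gamma[\{i,j,k,l\}]$, the triangle $\{i,j,l\}$ has an exponent at most $m_{il}+b$. The integer part of half its total multiplicity exceeds this number, and so do the degrees of $i$ and $j$ in it. Hence $m_{il}+m_{jl}\le m_{il}+b$, which forces $p=r=\mu$.

The triangle now has exponents $a+b$ and $a+b+D$, so $C$ has dimension at most one in degree $a+b$. But the defect pairs $\{i,l\}$ and $\{j,l\}$ give two elements of this degree with different annihilators, a contradiction.

This proves the proposition for four vertices. It also shows that $l\in\Lambda$ if and only if $\mu=p=r=1$.

*Step 2: every defect pair $\{l,l'\}$ of $k$ meets $\Lambda$.* Suppose not. Define $\mu',p',r'$ for $l'$, and put $f=\varphi_k(l,l')\ge2$. Since $f<\mu+\mu'$, we may assume $\mu'\ge2$. Corollary 3.3 with $c=i$ and $c=j$ gives
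$$(p+p'\ge f-1\ \text{ or }\ \mu=p=1)\qquad\text{and}\qquad(r+r'\ge f-1\ \text{ or }\ \mu=r=1).$$
In particular, $\max(p,p')=\max(r,r')=1$. As $l\notin\Lambda$, after interchanging $i$ and $j$ if necessary we have $\mu>r$, and so $r+r'\ge f-1$.

Apply Proposition 3.1(iii) to the five vertices $i,j,k,l,l'$. It gives a free graph $\Delta$ on $\{i,j,l,l'\}$ in which $m_{ll'}$ is raised by one. In $\Delta$,
$$\varphi_l(i,j)=2\mu-p-r-D,\qquad\varphi_l(i,l')=2\mu-p+p'-f+1,$$
$$\varphi_l(j,l')=2\mu-r+r'-f+1\ge2(\mu-r)\ge2.$$
Likewise $\varphi_{l'}(j,l)\ge2(\mu'-r')\ge2$. One of $\varphi_i(j,l)=2a+D+r-p$ and $\varphi_i(j,l')=2a+D+r'-p'$ is at least $2$, and the same holds with $i,j$ interchanged. So $\Delta$ has no simplicial vertex. By Step 1 and Lemma 4.1, it satisfies (2.5).

If $p+p'\ge f-1$, then
$$\varphi_l(i,l')+\varphi_l(j,l')-2\varphi_l(i,j)\ge2D\ge4.$$
By (2.5) both differences equal $2$, which gives $D=2$ and $p=r$. The three values of $\varphi_l$ are then even and not all equal, a contradiction.

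Otherwise $\mu=p=1$ and $p'\le f-3$. Then $r=0$, $r'=1$ and $f=2$. So $\varphi_l(j,l')=2$ and $\varphi_l(i,l')\le-1$, again contradicting (2.5).

*Step 3.* Choose $k\in\Lambda$ of least degree, and suppose it is not simplicial. By Step 2, its defect pairs are the pairs $\{l,x\}$ with $l\in\Lambda$ and $m_{kx}>m_{lx}$. Take one. By minimality there is a vertex $y$ with $m_{ly}>m_{ky}$. Neither $x$ nor $y$ lies in $\Lambda\cup\{i,j\}$.

On $\{i,j,k,l,x,y\}$, the only defect pair of $k$ is $\{l,x\}$. Proposition 3.1(iii) gives a free graph on $\{i,j,l,x,y\}$ with $m_{lx}$ raised by one. There $l$ is the only vertex attaining $-D$, so it is simplicial by Steps 1 and 2. Hence $m_{xy}\ge m_{lx}+m_{ly}$. Corollary 3.3 with $c=y$ now gives $m_{ky}\ge m_{ly}$, a contradiction. ∎

### 4.2. Graphs without simplicial vertices

**Proposition 4.3.** *If $\Gamma$ has no simplicial vertex, then up to switching it is $\mathcal I(w,\delta)$, inside a cyclic subgroup of $G$, with $\delta$ eliminable.*

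*Proof.* By Proposition 4.2 and Lemma 4.1, $m$ is almost metric and satisfies $(*)$. The last vertex $k$ in the order of Theorem 2.4(iii) has all values of $\varphi_k$ in $\{2c-1,2c,2c+1\}$ for some $c$. As $k$ is not simplicial, $c\ge1$. For $i,j\ne k$ put
$$w_k=c,\qquad w_i=m_{ki}-c,\qquad\varepsilon_{ij}=2c-\varphi_k(i,j).$$
Then
$$m_{ij}=w_i+w_j+\varepsilon_{ij},\qquad\varphi_i(k,j)=2w_i+\varepsilon_{ij},\qquad\varphi_i(j,l)=2w_i+\varepsilon_{ij}+\varepsilon_{il}-\varepsilon_{jl}.$$
A vertex with $w_i<0$ would be simplicial. So $V\setminus k$ splits into $Z=\{i\mid w_i=0\}$ and $P=\{i\mid w_i>0\}$. We write $z,z'$ for vertices of $Z$ and $y,y'$ for vertices of $P$.

We have $m_{zz'}=1$, so by Lemma 3.2(i) the sets $A_{kz}$ are translates of one another. A defect pair of $z$ either lies in $P$ or has the form $\{z',y\}$ with $m_{zy}>m_{z'y}$. Call $(z,z';y,y')$ a *crossing* if $m_{zy}>m_{z'y}$ and $m_{z'y'}>m_{zy'}$. In a crossing, $\varphi_z(z',y)\ge2$ and $\varphi_z(z',y')\le0$. By (2.5) and symmetry,
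$$\varphi_z(y,y')=\varphi_{z'}(y,y')=1.\tag{4.4}$$
If $\deg z\le\deg z'$, every defect pair $\{z',y\}$ of $z$ extends to a crossing.

*Step 1: the sets $A_{ki}$ are progressions with a common difference.* If $Z\ne\emptyset$, a vertex of least degree in $Z$ has a defect pair in $P$ or belongs to a crossing. In both cases $|P|\ge2$, and the formulas above show that $\varepsilon_{zy}=1$ for some $z$ and $y$. For this pair $\varphi_z(k,y)=1$. If $c\ge2$, then $A_{kz}$ and $A_{ky}$ are progressions with a common difference, by Lemma 3.2(ii). If $c=1$, then $A_{kz}$ is a singleton.

In each triangle $\{k,y,y'\}$ all values of $\varphi$ are positive. So $A_{ky}$ and $A_{ky'}$ are progressions with a common difference if $m_{yy'}\ge2$, and translates if $m_{yy'}=1$. This finishes the step unless all $m_{yy'}=1$. In that case all $w_y=1$, and $Z\ne\emptyset$, since otherwise $y$ would be simplicial. The sets $A_{ky}$ are then progressions, by the previous paragraph if $c\ge2$, and because they have two elements if $c=1$.

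*Step 2: coordinates.* Take the common difference as unit, and switch so that $A_{ik}=[1-c,w_i]$. By Lemma 3.2, $A_{yy'}$ is the interval $[-w_{y'},w_y]$ with possibly one or both ends removed. By Lemma 3.2(i), $A_{zz'}=\{0\}$ and $A_{yz}\subseteq[0,w_y]$, and for fixed $y$ the sets $A_{yz}$ are nested.

A *point* over $i\ne k$ is a pair $(i,t)$ with $0\le t\le w_i$. Points $(i,s)$ and $(j,t)$ are *adjacent* if $s-t\in A_{ij}$. By (C1), a cycle of at least four points over distinct vertices has a chord. Two points over distinct vertices of $P$ are adjacent, except possibly when they have the form $(y,w_y)$ and $(y',0)$.

*Step 3.* Let $\Omega$ be either

(a) one point $(i,t)$ with $0<t<w_i$, or

(b) two adjacent points $(i,w_i)$ and $(j,0)$ with $i,j\in P$.

Every point over any other vertex of $P$ has a neighbor in $\Omega$. We claim that each $(z,0)$ has one too. In case (a) this says that $A_{yz}\supseteq[1,w_y-1]$ for all $y$ and $z$, and hence that $\Gamma=\mathcal I(w,\delta)$ for some digraph $\delta$. We may use this in case (b).

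Suppose that the set $Z'$ of vertices violating the claim is non-empty. We first show that the vertices under $\Omega$ occur in none of the following:

1. a defect pair inside $P$ of a vertex $z\in Z'$;
2. a crossing with $z,z'\in Z'$;
3. a defect pair $\{z',y\}$ of a vertex $z\in Z'$ with $z'\notin Z'$.

In case (a), for $z\in Z'$ the set $A_{iz}$ is not an interval with at least $w_i$ elements. In particular $\varepsilon_{zi}\le0$. A defect pair $\{i,y\}$ therefore requires $\varepsilon_{zi}=0$ and $\varepsilon_{zy}=1$, and Lemma 3.2(ii) makes $A_{iz}$ such an interval. In a crossing with $m_{zi}>m_{z'i}$ we have $m_{zi}\ge w_i$. By (4.4), $A_{iz}+A_{zy'}$ is an interval with $m_{zi}+m_{zy'}-1$ elements, which again makes $A_{iz}$ such an interval. The third possibility is excluded by nestedness.

In case (b), (2.2) gives $\psi_z(i,j)=-2$ and $\psi_z(j,i)\le1$ for $z\in Z'$. Thus $\varphi_z(i,j)\le0$, so there is no defect at $\{i,j\}$. Hence $\psi_z(j,i)\le0$ and $\varphi_z(i,j)\le-1$. By (2.5), no defect pair of $z$ contains $i$ or $j$. This excludes all three possibilities.

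Now take $z\in Z'$ of least degree. A defect of $z$ consists of non-adjacent neighbors $\pi,\pi'$ of $(z,0)$. Unless one of them lies over $Z'$, both have neighbors in $\Omega$, and we obtain a chordless cycle of length four or five.

So we may write $\pi'=(z',0)$ with $z'\in Z'$, and $\pi$ lies over some $y$. There is a crossing $(z,z';y,y')$. Choose a point $\pi''$ over $y'$ adjacent to $(z',0)$ but not to $(z,0)$. The path $\pi,(z,0),(z',0),\pi''$ closes, either directly or through $\Omega$, to a chordless cycle of length four, five or six. This contradiction proves the claim.

*Step 4.* By (2.2), a value $\psi=-2$ could occur only at a vertex of $Z$ and a pair in $P$, and case (b) excludes it. So all $\psi\ge-1$. Every triangle is now centered: either some vertex has $\varphi\le1$ and both of its values $\psi$ lie in $\{-1,0\}$, or Lemma 3.2(ii) applies.

Consider the cone over the rational deformation $\mathcal I(w+\mathbf 1,\delta)$. Its triangles are centered, hence free. Its other rank three localizations at infinity come from two disjoint pairs of vertices and are free as well. Its Ziegler multiplicity $m+2$ is almost metric and satisfies $(*)$. By Theorems 2.4 and 2.3 the cone is free, so $\delta$ is eliminable by Theorem 2.6. ∎

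## 5. Flags of restrictions

### 5.1. Eliminable digraphs

By inspecting a terminal vertex among three or four given ones, we see that an eliminable digraph has the following properties.

(E1) $\delta(i,k)+\delta(k,j)-\delta(i,j)$ and $\delta(j,k)+\delta(k,i)-\delta(j,i)$ differ by at most $1$.

(E2) If $a,b,c,d$ are distinct, $a\to b$ and $c\to d$, then $a\to d$ or $c\to b$.

The next lemma locates the hyperplane to which we restrict.

**Lemma 5.1.** *An eliminable digraph with at least one arc has an arc, incident with a terminal vertex, whose removal leaves an eliminable digraph.*

*Proof.* We use induction on $|V|$. Let $k$ be terminal, with in-neighborhood $I$ and out-neighborhood $O$. Terminality means that for distinct $i,j\ne k$,

(α) if $i\in I$ and $j\in O$, then $i\to j$;

(β) if $i\to j$, then $i\in I$ or $j\in O$.

Let $K$ be the set of vertices with in-neighborhood $I$ and out-neighborhood $O$. They are all terminal, and there are no arcs between them. Put $U=V\setminus K$.

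Suppose some $a\in I$ has no out-neighbor in $U\setminus O$. After removing $a\to k$, the vertex $k$ is terminal in $U\cup k$, and the other vertices of $K$ stay terminal. So we are done. The same applies if some $b\in O$ has no in-neighbor in $U\setminus I$.

We may thus assume that each vertex of $I$ has an out-neighbor in $U\setminus O$, and each vertex of $O$ has an in-neighbor in $U\setminus I$. Then $\delta[U]$ has an arc. By induction it has a removable arc $a\to b$, incident with a vertex $t$ that is terminal in $\delta[U]$. Let $\delta^-$ be $\delta[U]$ without this arc.

*The vertices of $K$ stay terminal when $a\to b$ is removed.* Otherwise $a\in I$ and $b\in O$. Choose $j\in U\setminus O$ with $a\to j$, and $i\in U\setminus I$ with $i\to b$. By (β), and by (E2) for $\delta^-$, we must have $i=j$. By (β), the out-neighbors of $i$ lie in $O$ and its in-neighbors lie in $I$.

For $x\in O\setminus\{a,b\}$ we have $a\to x$, so (E2) for $\delta^-$ gives $i\to x$. If $a\in O$ and $i\not\to a$, then (E1) for $\delta^-$ gives $b\to i$ and $b\not\to a$, contrary to (α). So $i$ has out-neighborhood $O$. Symmetrically, it has in-neighborhood $I$. Thus $i\in K$, a contradiction.

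*The vertex $t$ is terminal in $\delta$.* For $y\in U\setminus t$, consider $\delta(k,t)+\delta(t,y)-\delta(k,y)$.

If it equals $-1$, choose $i\in U\setminus I$ with $i\to y$. Terminality of $t$ in $\delta[U]$ gives $i\to t$, contrary to (β).

If it equals $2$, then $t\in O$, $t\to y$ and $y\notin O$, so $t\in I$. Choose $i\in U\setminus I$ with $i\to t$. If $i\ne y$, then $i\to y$, contrary to (β). So $y\notin I\cup O$, and $y$ is joined to $t$ in both directions. Now (α), (β) and terminality of $t$ in $\delta[U]$ give $y\in K$, a contradiction.

The pairs $(y,k)$ are symmetric. A pair inside $K$ could fail only if $t\in I\cap O$. Then $t$ has an out-neighbor $y\in U\setminus O$, which is the case just excluded. ∎

### 5.2. Proof of Theorem 1.3

Let $\delta$ be eliminable. By Theorem 2.6, $\mathcal I(w+\mathbf 1,\delta)$ is free over $\mathbb Q$, and by (2.2) its multiplicity is almost metric. By Lemma 4.1, the numbers
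$$m_{ij}=w_i+w_j-1+\delta(i,j)+\delta(j,i)$$
satisfy $(*)$ and (2.5), even if some of them vanish.

**Lemma 5.2.** *If $\mathcal I(w,\delta)$ is complete and $\delta$ is eliminable, then the cone over the corresponding rational deformation is free.*

*Proof.* All triangles are centered by (E1), hence free. If $m$ is almost metric, apply Theorems 2.4 and 2.3.

Otherwise $\varphi_k(i,j)\le-2$ for some $k,i,j$. By (2.5), $\varphi_k(i,l)$ and $\varphi_k(j,l)$ are at most $0$ for all $l$. Applying (2.5) again gives $\varphi_k(l,l')\le1$ for all $l,l'$. So $k$ is simplicial, and we conclude by induction and the addition theorem. ∎

*Proof of Theorem 1.3.* The implication (ii)⇒(i) is clear, and (i)⇒(iii) follows from Proposition 4.3. We prove (iii)⇒(ii) by induction, first on the number of vertices and then on the number of edges.

Adding a simplicial vertex $k$ preserves inductive freeness: add its edges one at a time, and note that each contraction is $\Gamma\setminus k$. We may therefore assume that $\Gamma=\mathcal I(w,\delta)$ and that it has no simplicial vertex. By (2.2), every terminal vertex $t$ then has $w_t\ge1$, so all values of $\varphi_t$ are positive.

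If $\delta$ has no arcs, lower one weight $w_t$ by $1$ and insert all arcs leaving $t$. This changes neither $\Gamma$ nor eliminability. So Lemma 5.1 provides a removable arc between a terminal vertex $t$ and a vertex $b$. Its removal deletes one extreme edge $e$, and $\Gamma\setminus e=\mathcal I(w,\delta^-)$ with $\delta^-$ eliminable.

We claim that $\Gamma\setminus e$ is complete. Suppose $m_{tb}=1$. Then $\varphi_b(t,y)=2-\varphi_t(b,y)\le1$ for all $y$. Moreover $\varphi_b(y,y')=\gamma-\alpha-\beta$, where
$$\gamma=\varphi_t(y,y'),\qquad\alpha=\varphi_t(b,y)-1\ge0,\qquad\beta=\varphi_t(b,y')-1\ge0$$
are the three values of $\varphi_t$ in $\Gamma\setminus e$. By (2.5) for $\delta^-$, we have $\gamma-\alpha-\beta\le1$. So $b$ is simplicial in $\Gamma$, a contradiction.

By Lemma 5.2, the rational cones of $\Gamma$ and $\Gamma\setminus e$ are both free. By the Addition–Deletion Theorem so is that of $\Gamma/e$, and $\chi(\Gamma/e,t)$ divides $\chi(\Gamma\setminus e,t)$. The complete graph $\Gamma/e$ therefore satisfies (iii). By induction, all realizations of $\Gamma/e$ and $\Gamma\setminus e$ are inductively free. The divisibility is independent of the realization, so all realizations of $\Gamma$ are inductively free. ∎

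## 6. Arbitrary gain graphs

Let $v$ be a vertex whose neighbors form a non-empty clique $T$. Gluing along $T$ gives an exact sequence
$$0\to M(\Gamma)\to M(\Gamma[T\cup v])\oplus M(\Gamma\setminus v)\to M(\Gamma[T])\to E\to0.\tag{6.1}$$

**Lemma 6.2.** *Suppose that $\Gamma[T\cup v]$ and $\Gamma\setminus v$ are free. If $\mathfrak p$ is a prime such that $M(\Gamma)_{\mathfrak p}$ is free, then $E_{\mathfrak p}=0$.*

*Proof.* Let $\mathfrak q$ be a prime of height at most two. By the local analysis in Proposition 3.1, $M(\Gamma[T\cup v])_{\mathfrak q}$ maps onto $M(\Gamma[T])_{\mathfrak q}$ unless $\mathfrak q$ is the prime of a defect of $v$. In that case no form of $\Gamma\setminus v$ lies in $\mathfrak q$, so the other summand maps onto it. Hence the support of $E$ has codimension at least three. Since $\operatorname{pd}E_{\mathfrak p}\le2$ by (6.1), we get $E_{\mathfrak p}=0$. ∎

*Proof of Theorem 1.4.* Let $\Gamma$ be free. We have already obtained (C1) and (C3).

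Suppose that the support of an induced subgraph is a cycle of length at least four, and delete one of its vertices. Proposition 3.1(ii) gives a non-zero element of degree $0$ in the module of the remaining path. There is no such element, because the path is connected. This proves (C2).

By Lemma 6.2, the sequence (6.1) for $\Gamma[U]$ has $E=0$, so it splits. Comparing degrees gives (C4).

Conversely, assume (C1)–(C4). These conditions pass to induced subgraphs, so by induction all proper induced subgraphs are free. The module of a disjoint union is the direct sum of the modules of its parts and a free module. In view of Theorem 1.3, we may thus assume that $\Gamma$ is connected and not complete. By (C2) there is a vertex $v$ as above with $T\cup v\ne V$.

Let $\mathfrak p$ be a homogeneous prime other than the irrelevant ideal. The edges with $L_e\in\mathfrak p$ form a disjoint union of proper induced subgraphs and of balanced graphs containing all their balanced chords. The latter are chordal by (C1), hence free. So $M(\Gamma)_{\mathfrak p}$ is free, and by Lemma 6.2 the module $E$ has finite length.

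Suppose $E\ne0$. Cancel the unit entries in the presentation (6.1), obtaining
$$F_1\to F_0\to E\to0\qquad\text{with}\quad F_0\ne0,\quad\operatorname{rk}F_1-\operatorname{rk}F_0=\ell-1.$$
By (C4), the degrees of $F_0$ form a submultiset of those of $F_1$. Consider the row belonging to a generator of $F_0$ of largest degree. At least $\operatorname{rk}F_0$ generators of $F_1$ have at most this degree, and their entries in this row vanish. So $E$ maps onto a quotient of $S$ by at most $\ell-1$ forms of positive degree. As $\dim S=\ell$, this quotient has infinite length, a contradiction.

Hence $E=0$, the sequence (6.1) splits, and $\Gamma$ is free. ∎

Conditions (C1)–(C4) do not involve the realization, so Corollary 1.5 is immediate.

*Proof of Corollary 1.6.* It suffices to see that $\mathcal B$ is, up to coordinates and an empty factor, a realization of the same gain graph; compare [Zas03].

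In the multiplicative case, the hyperplanes corresponding to the $x_i=0$ are independent and may be taken as coordinate hyperplanes. Every other hyperplane contains the intersection of two of them, so it has the required form.

In the additive case, the restriction to the hyperplane corresponding to $z=0$ represents a graphic matroid. Graphic matroids are uniquely representable over every field, so the remaining forms can be written as $x_i-x_j-\gamma_ez$.

In both cases a cycle is balanced exactly when its hyperplanes are dependent. The balanced cycles therefore agree, and Theorem 1.4 applies. ∎
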